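\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{iTheorem}{Theorem}
\renewcommand{\theiTheorem}{\Alph{iTheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lau}{(\!(u^{-1})\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Heisenberg and Kac-Moody without finiteness]{Heisenberg and Kac-Moody categorification without finiteness conditions}
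\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when an action of the degenerate or quantum Heisenberg category, with its generating functor split into eigenfunctors, is an action of a Kac-Moody 2-category. We also prove the converse. The category acted on may be any additive idempotent complete category over any commutative ring, and the dots need not be nilpotent. The criterion is a surjectivity condition. It is automatic under much weaker hypotheses than those of Brundan, Savage and Webster, but it can fail, even for Abelian categories.
\end{abstract}
\maketitle

\section{Introduction}

Much of type A representation theory is governed by adjoint endofunctors $E$ and $F$ of a category $\R$, together with an endomorphism $x$ of $E$, the \emph{dot}. Higher representation theory offers two axiom systems for this situation. An action of the \emph{Heisenberg category} of central charge $k\in\Z$ \cite{K,B2,BSW4} consists of
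\begin{itemize}
\item[(H1)] an adjunction $(E,F)$;
\item[(H2)] a crossing $\tau\in\End(E^2)$ which, with $x$, makes the degenerate or quantum affine Hecke algebra act on each $E^d$;
\item[(H3)] the invertibility of a prescribed map lifting $[e,f]=k$.
\end{itemize}
An action of the \emph{Kac-Moody 2-category} $\mathfrak U(\mathfrak g)$ \cite{R,KL} consists of
\begin{itemize}
\item[(KM1)] decompositions $\R=\bigoplus_\lambda\R_\lambda$ and $E=\bigoplus_{i\in I}E_i$ such that $E_i\R_\lambda\subseteq\R_{\lambda+\alpha_i}$, and adjunctions $(E_i,F_i)$;
\item[(KM2)] a crossing $\psi$ which, with $x$, makes the quiver Hecke algebra act on each $E^d$;
\item[(KM3)] the invertibility of prescribed maps lifting $[e_i,f_j]=\delta_{ij}h_i$.
\end{itemize}
Precise forms are given in Section~\ref{s:actions}. Actions of the first kind are easier to construct. Those of the second kind have stronger consequences, such as the derived equivalences of \cite{CR}.

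Brundan, Savage and Webster showed that the two notions agree under finiteness conditions \cite[Theorems 4.11 and 5.22]{BSW1}. They work over an algebraically closed field, with $\R$ locally finite Abelian or Schurian, and with nilpotent dots on the Kac-Moody side. By passing to modules, this also covers additive categories with finite-dimensional morphism spaces. They later made the second adjunction explicit \cite{BSW2}. There are now isomeric \cite{BS} and Brauer \cite{GRS,BSW3} analogs, the last obtained by embedding the affine Brauer category in a completed 2-category. Like Rouquier's earlier ``control by $K_0$'' \cite{R}, these correspondences assume such finiteness conditions over a field. In \cite{BSW1} the conditions are central to the proof: weights are defined on irreducible objects, and (KM3) is checked there using minimal polynomials.

This article removes these hypotheses. Let $\R$ be any additive idempotent complete category over any commutative ring $\kk$. To speak of a Kac-Moody action one needs eigenfunctors. We ask only for a \emph{coloring}: a decomposition $E=\bigoplus_{i\in I}E_i$, finite on each object, in which certain differences of dots are invertible, as they would be if $x$ had eigenvalue $i$ on $E_i$ (see \S\ref{s:color}).

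Let $\sigma_i:E_iF_i\to F_iE_i$ be the sideways crossing. Let $\eta_i':\Id\to F_iE_i$ be the unit of adjunction, multiplied by $(q-q^{-1})x$ in the quantum case. We call a colored Heisenberg action \emph{Fredholm} if, for each $V\in\R$ and $i\in I$, there is an $n$ such that
\begin{equation}\label{fred}
\big[\,\sigma_i\ \ \eta_i'\ \ x\eta_i'\ \cdots\ x^{n-1}\eta_i'\,\big]:E_iF_iV\oplus V^{\oplus n}\to F_iE_iV
\end{equation}
is a split epimorphism. Our main result is the following; see Theorems~\ref{t:HK} and~\ref{t:KH}.

\begin{iTheorem}\label{A}
Fix an adjoint pair $(E,F)$ on $\R$, a dot and a coloring. The formulas \eqref{dict} give a bijection between Fredholm Heisenberg actions and Kac-Moody actions with these data, preserving the central charge. In particular, a colored Heisenberg action is a Kac-Moody action if and only if it is Fredholm.
\end{iTheorem}

The Fredholm condition says nothing about weights or about the kernel of \eqref{fred}. The weight decomposition and the inversion relations are conclusions of the theorem.

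\subsection*{Actions over local rings}
The hypotheses of Theorem~\ref{A} are usually easy to meet. Suppose that $\kk$ is local with residue field $\FF$. Let $I\subseteq\FF$ be stable under $i\mapsto i\pm1$ in the degenerate case, or let $I\subseteq\FF^\times$ be stable under $i\mapsto q^{\pm2}i$ in the quantum case. A monic polynomial over $\kk$ has \emph{color $i$} if it reduces to a power of $u-i$. The dot is \emph{split} if, on each $EV$, it is killed by a product of polynomials with colors in $I$.

\begin{iTheorem}\label{B}
The generalized eigenspaces of a split dot form a coloring, for which every Heisenberg action is Fredholm. Hence Heisenberg actions and Kac-Moody actions with this dot and coloring are the same thing.

In particular, suppose that $\kk$ is Henselian, $\FF$ is algebraically closed, and morphism spaces in $\R$ are finitely generated $\kk$-modules. Then every Heisenberg action on $\R$ induces a Kac-Moody action.
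\end{iTheorem}

Taking $\kk=\FF$ recovers the correspondence of \cite{BSW1}; in the Schurian case one restricts to finitely generated objects and then takes direct limits. The first part of Theorem~\ref{B} places no bound on morphism spaces, and both parts allow mixed characteristic. Proposition~\ref{p:auto} adds two situations in which the dots need not be algebraic at all: Noetherian morphism spaces, and topologically nilpotent dots.

\subsection*{Limits of the correspondence}
One might hope that every colored Heisenberg action is Fredholm, so that no hypothesis is needed. This is false.

\begin{iTheorem}\label{C}
Let $\kk$ be an algebraically closed field. In both the degenerate and the quantum case, and for every $k$, there is a colored Heisenberg action of central charge $k$ on an Abelian category whose functors $E_i,F_i$ are not part of any Kac-Moody action.
\end{iTheorem}

\subsection*{Methods and their sources}
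To each $S\subseteq I$ we attach a bimodule $L_S$ with an action of $\kk[u]$. The inversion relation for $S$ says that $L_S$ is free of rank one on a monic generator. The key step is an isomorphism $L_{S\sqcup S'}\cong L_S\boxtimes L_{S'}$. Together with (H3), it makes each $L_{\{i\}}$ invertible, and a noncommutative version of Birkhoff factorization then makes it free.

The formulas \eqref{dict} are those of Brundan--Kleshchev \cite{BK} and Rouquier \cite{R}. Localized and deformed versions appear in \cite{R,HL,HM,W}. Differences of dots on strings of different colors were inverted in \cite{BSW5} to construct a categorical comultiplication, of which our key step is a relative. The construction of $L_S$ follows the polynomial models of linear systems theory \cite{F}, and resembles the exact sequences of Kang and Kashiwara \cite{KK}. Lemma~\ref{l:slide} is a form of the bubble slides of \cite{KL}, proved before weights are known to be compatible with $E$.

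\section{Preliminaries}

Throughout, $\kk$ is a commutative ring, $\R$ is a small additive idempotent complete $\kk$-linear category, and functors are $\kk$-linear. In the \emph{degenerate case} we put $q=1$ and $u^+=u+1$. In the \emph{quantum case} we fix $q\in\kk^\times$ with $q-q^{-1}\in\kk^\times$ and put $u^+=q^2u$. Let
\[
z=q-q^{-1},\qquad c(u)=q^{-1}(u^+-u).
\]
Thus $c(u)=1$ in the degenerate case and $c(u)=zu$ in the quantum case.

\subsection{Generating functions}
Let $B$ be a ring. For $h\in B\Lau$, write $h_r$ for the coefficient of $u^r$ and $[h]_{\geq0}$ for the polynomial part. A series is \emph{monic} if its leading coefficient is $1$. If $g$ is monic of degree $n$, then $g$ is invertible, and $gB[u]$ is a complement to the series of degree $<n$. For a polynomial $p$ we use the divided differences $p[a,b]$ and $p[a,a,b]$, so that
\begin{equation}\label{taylor}
p(b)=p(a)+p[a,b](b-a)=p(a)+p[a,a](b-a)+p[a,a,b](b-a)^2 .
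\end{equation}

\subsection{Bimodules}\label{s:bimod}
Let $A=\bigoplus_{V,W}\Hom(W,V)$ be the locally unital algebra of $\R$, so that $1_VA1_W=\Hom(W,V)$. Put $A\Lau=\bigoplus_{V,W}\Hom(W,V)\Lau$.

An endofunctor $G$ defines an $A$-bimodule $[G]$ with $1_V[G]1_W=\Hom(W,GV)$. It is projective as a right module. By the Yoneda lemma, bimodule maps $[G]\to[H]$ are natural transformations, and $[H]\otimes_A[G]\cong[GH]$.

A \emph{$u$-bimodule} is an $A$-bimodule with an endomorphism $u$. For two of these, let $M\boxtimes M'$ and $\Tor(M,M')$ be the cokernel and kernel of $u\otimes1-1\otimes u$ on $M\otimes_AM'$. The product $\boxtimes$ is associative with unit $A[u]$, and $\Tor$ vanishes if either argument is $A[u]$. Suppose that all bimodules involved are right projective. Then a short exact sequence in either argument stays exact under $\otimes_A$, so the snake lemma gives a six-term exact sequence for $\Tor$ and $\boxtimes$.

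\subsection{A version of Birkhoff factorization}
The next lemma replaces the use of irreducible objects. The ring $B$ need not be commutative.

\begin{Lemma}\label{l:birk}
Let $B$ be a unital ring and $\fa\subseteq B\Lau$ a $B[u]$-sub-bimodule containing a monic series. Suppose there are projections $\pi,\pi'$ of $B\Lau$ onto $\fa$, respectively right and left $B$-linear, which kill all series of degree $<-m$. Then $1\in B$ is a finite sum of orthogonal central idempotents $e_n$ such that $e_n\fa=g_nB[u]$, where $g_n\in e_nB\Lau$ is central and monic of degree $n$.
\end{Lemma}

\begin{proof}
Let $f\in\fa$ be monic of degree $n$. We use induction on $n$. If $n<-m$ then $f=\pi(f)=0$, so $B=0$. Otherwise let $K$ be the set of elements of $\fa$ of degree $<n$, and let $J=\{h_{n-1}:h\in K\}$. This is a two-sided ideal of $B$.

The operator $h\mapsto uh-h_{n-1}f$ preserves $K$, and modulo $J$ it is multiplication by $u$. Iterating it shows that
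\begin{equation}\label{coeffs}
\text{every coefficient of every element of $K$ lies in $J$.}
\end{equation}

We claim that $(1-j)J=0$ for some $j\in J$. If $n=-m$ then $K=0$ and this is clear, so let $n>-m$. Compose $\pi$ with the projection $\fa=fB[u]\oplus K\to K$ to obtain $\pi_K$. For $h\in K$ we have
\[
h=\sum_{r=-m}^{n-1}\pi_K(u^r)h_r .
\]
Let $\mathfrak r$ be the set of rows $(a_r)_{-m\leq r<n}$ over $B$ such that $\sum_r a_rh_r=0$ for all $h\in K$. Since $BK\subseteq K$, it is a $B$-bimodule. By the last display and \eqref{coeffs}, it contains for each $r$ a row $a^{(r)}$ congruent modulo $J$ to the $r$th standard basis vector.

For $r=-m,\dots,n-2$ in turn, replace each $a^{(s)}$ with $s>r$ by
\[
a^{(r)}_r\,a^{(s)}-a^{(r)}\,a^{(s)}_r\in\mathfrak r .
\]
This preserves the congruence, and the new row vanishes in all positions $\leq r$. At the end $a^{(n-1)}=(0,\dots,0,1-j)$ with $j\in J$, which proves the claim.

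The same argument with $\pi'$ gives $j'\in J$ with $J(1-j')=0$. Then $j=jj'=j'$ is an identity element for $J$, hence a central idempotent of $B$. Put $e_n=1-j$. By \eqref{coeffs} we have $e_nK=0$, so $e_n\fa=e_nfB[u]$. The series $e_nf$ is central because $bf-fb\in K$ for $b\in B$. Finally, $j\in J$ means that $j\fa$ contains a monic series of degree $n-1$ over $jB$. Apply induction to $j\fa$.
\end{proof}

\section{Two kinds of categorical action}\label{s:actions}

\subsection{Dots and mates}
Fix an adjoint pair $(E,F)$ of endofunctors of $\R$, with unit $\eta:\Id\to FE$ and counit $\eps:EF\to\Id$. Fix also $x\in\End(E)$, invertible in the quantum case, and let $\bar x\in\End(F)$ be its mate. We also write $x$ and $\bar x$ for the induced endomorphisms of $EF$ and $FE$. Factors of $E^d$ are numbered from the right: $x_a$ is the dot on factor $a$, and $\tau_a$ is a crossing $\tau$ on factors $a$ and $a+1$.

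The mate $\hat\phi:EF\to FE$ of $\phi\in\End(E^2)$ is characterized by
\begin{equation}\label{mate}
(\eps E)\circ(E\hat\phi)=(E\eps)\circ(\phi F).
\end{equation}
It satisfies
\begin{equation}\label{rules}
\widehat{x_2\phi}=x\hat\phi,\quad \widehat{\phi x_1}=\hat\phi x,\quad
\widehat{\phi x_2}=\bar x\hat\phi,\quad \widehat{x_1\phi}=\hat\phi\bar x,\quad \hat1=\eta\eps .
\end{equation}
Given $\sigma:EF\to FE$ and $\eta':\Id\to FE$, define
\[
\rho_n(\sigma,\eta',\eps)=
\begin{cases}
[\,\sigma\ \ \eta'\ \ x\eta'\ \cdots\ x^{-n-1}\eta'\,]:EF\oplus\Id^{\oplus(-n)}\to FE&\text{if }n\leq0,\\
[\,\sigma\ \ \eps\ \ \eps x\ \cdots\ \eps x^{n-1}\,]^{\mathrm T}:EF\to FE\oplus\Id^{\oplus n}&\text{if }n\geq0.
\end{cases}
\]
We use the same notation for summands of $EF$ and $FE$.

\subsection{Heisenberg actions}\label{s:heis}
A \emph{Heisenberg action} of central charge $k$ is given by $\tau\in\End(E^2)$ subject to two conditions. Condition (H2) is
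\begin{equation}\label{hecke}
\tau^2=z\tau+1,\qquad \tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2,\qquad x_2\tau-\tau x_1=c(x_2)=\tau x_2-x_1\tau .
\end{equation}
Put $\sigma=\hat\tau$ and $\eta'=c(x)\eta$. Condition (H3) is that $\rho_k(\sigma,\eta',\eps)$ is invertible. By \eqref{rules} and \eqref{hecke},
\begin{equation}\label{disp}
x\sigma-\sigma x=\eta'\eps .
\end{equation}

This is the presentation by an inversion relation recalled in \cite[\S\S3.1--3.2]{BSW1}, up to two points in the quantum case. First, for $k\leq0$ that presentation inverts $\rho_k(\sigma_-,\eta,\eps)$, where $\sigma_-=\sigma-z\eta\eps$. This is equivalent to (H3), because $x\sigma_-=\sigma x$ and $x$ is invertible. Second, it has one more relation, which prescribes a parameter $t^2$. We do not assume this relation, and we recover it in Proposition~\ref{p:t}.

\subsection{Kac-Moody actions}
Let $I$ be a set with a fixed-point-free permutation $i\mapsto i^+$, with inverse $i\mapsto i^-$. Let $X=\bigoplus_{i\in I}\Z\Lambda_i$ and $\alpha_i=2\Lambda_i-\Lambda_{i^+}-\Lambda_{i^-}$. Write $\lambda_i=\langle h_i,\lambda\rangle$ for the coefficient of $\Lambda_i$ in $\lambda\in X$. Put $Q_{ii}=0$ and
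\[
Q_{ij}(u,v)=(u^+-v)^{\delta_{j,i^+}}(v^+-u)^{\delta_{i,j^+}}\qquad(i\neq j).
\]

A \emph{Kac-Moody action} consists of decompositions as in (KM1), indexed by $X$ and $I$, with $x$ preserving each $E_i$, and of maps $\psi:E_jE_i\to E_iE_j$. Condition (KM2) is
\begin{align}
x_2\psi-\psi x_1=\delta_{ij}=\psi x_2-x_1\psi,\qquad \psi^2&=Q_{ij}(x_1,x_2)&&\text{on }E_jE_i,\label{klr1}\\
\psi_2\psi_1\psi_2-\psi_1\psi_2\psi_1=\delta_{il}\,&\frac{Q_{ij}(x_3,x_2)-Q_{ij}(x_1,x_2)}{x_3-x_1}&&\text{on }E_lE_jE_i.\label{klr2}
\end{align}
Condition (KM3) is that $\hat\psi:E_iF_j\to F_jE_i$ is invertible for $i\neq j$, and that $\rho_{\lambda_i}(\hat\psi,\eta_i,\eps_i)$ is invertible on $\R_\lambda$. Here $\eta_i$ and $\eps_i$ are the unit and counit for $(E_i,F_i)$. The action has \emph{central charge} $k$ if $\R_\lambda=0$ unless $\sum_i\lambda_i=k$.

This is Rouquier's presentation of a 2-representation of $\mathfrak U(\mathfrak g)$; see \cite[Definition 1.1]{B1}, where inhomogeneous $Q_{ij}$ are allowed. Suppose that $I\subseteq\kk$, with $I\subseteq\kk^\times$ in the quantum case, and that the two meanings of $i^+$ agree. Then we recover the homogeneous relations of \cite{BSW1} as follows. In the degenerate case, use the dot $x-i$ on $E_i$. In the quantum case, use the dot $x/i-1$, and rescale $\psi$ by $i$ on $E_iE_i$ and by $1/i^+$ on $E_{i^+}E_i$.

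\subsection{Colorings}\label{s:color}
A \emph{coloring} is a decomposition $E=\bigoplus_{i\in I}E_i$ preserved by $x$, with adjoint decomposition $F=\bigoplus_{i\in I}F_i$, such that:
\begin{itemize}
\item[(C1)] for each $V$, we have $E_iV=F_iV=0$ for all but finitely many $i$;
\item[(C2)] if $y$ and $y'$ are the dots on two letters, of colors $i$ and $j$, in a word in the functors $E_l$ and $F_l$, then $y-y'$ is invertible unless $j=i$, and $y^+-y'$ is invertible unless $j=i^+$.
\end{itemize}
Fix a coloring until the end of Section~\ref{s:main}.

\begin{Lemma}\label{l:sylv}
Let $\phi:G\to H$ be a natural transformation between words. Let $y$ be the dot on a letter $E_i$ of $G$ with no $F$-letter to its left. Let $y'$ be the dot on a letter of $H$ of color $j\neq i$. If $\phi y=y'\phi$ then $\phi=0$.
\end{Lemma}

\begin{proof}
Write $G=G'G''$, where $G'$ ends with the marked letter. The right adjoint $G'^*$ of $G'$ is a word. The mate $G''\to G'^*H$ of $\phi$ is killed by a difference of dots of colors $i$ and $j$, which is invertible.
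\end{proof}

Consider the following formulas on $E_jE_i$:
\begin{equation}\label{dict}
\psi=\begin{cases}
(q\tau+1)(x_2^+-x_1)^{-1}&\text{if }j=i,\\
q\big(\tau(x_2-x_1)-c(x_2)\big)(x_1^+-x_2)^{\delta_{j,i^+}-1}&\text{if }j\neq i.
\end{cases}
\end{equation}
By (C2) they make sense and can be solved for $\tau$. The next lemma is essentially known \cite{BK,R,W}. We include a proof because our hypotheses are weaker.

\begin{Lemma}\label{l:dict}
The formulas \eqref{dict} give a bijection between the $\tau$ satisfying \textup{(H2)} and the $\psi$ satisfying \textup{(KM2)}. Such a $\tau$ maps $E_jE_i$ into the sum of $E_jE_i$ and $E_iE_j$. For $i\neq j$, its component $E_jE_i\to E_jE_i$ is $c(x_2)(x_2-x_1)^{-1}$.
\end{Lemma}

\begin{proof}
Let $\tau$ satisfy (H2). A component $\phi:E_jE_i\to E_{j'}E_{i'}$ with $(j',i')\neq(j,i)$ satisfies $x_2\phi=\phi x_1$ and $x_1\phi=\phi x_2$. By Lemma~\ref{l:sylv} it vanishes unless $(j',i')=(i,j)$. For $i\neq j$, the diagonal component minus $c(x_2)(x_2-x_1)^{-1}$ also satisfies $x_2\phi=\phi x_1$, so it vanishes.

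For $\bi\in I^d$, let $\mathcal O_\bi$ be obtained from $\kk[x_1,\dots,x_d]$ by inverting the elements that (C2) declares invertible on $E_{i_d}\cdots E_{i_1}$, and also the $x_a$ in the quantum case. Let $\mathcal O=\bigoplus_\bi\mathcal O_\bi$. Define $\mathcal K$ by further inverting all $x_a-x_b$ and $x_a^+-x_b$ with $a\neq b$. These are non-zero-divisors, so $\mathcal O\subseteq\mathcal K$. The symmetric group $\mathfrak S_d$ acts on both rings, and $\partial_a=(x_{a+1}-x_a)^{-1}(1-s_a)$ preserves $\mathcal O$.

For $\tau$ satisfying (H2), or $\psi$ satisfying (KM2), and for $f\in\mathcal O_\bi$, we have respectively
\begin{equation}\label{comm}
\tau_af=s_a(f)\tau_a+c(x_{a+1})\partial_a(f),\qquad \psi_af=s_a(f)\psi_a+\delta_{i_a,i_{a+1}}\partial_a(f).
\end{equation}
Indeed, these hold for the idempotents $1_\bi$ and the dots, and they pass to products and inverses by the twisted Leibniz rule.

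Let $H_d$ be the algebra generated by $\mathcal O$ and the $\tau_a1_\bi$, subject to the Hecke relations and \eqref{comm}. Define $R_d$ in the same way using the $\psi_a1_\bi$ and the quiver Hecke relations. The usual polynomial representations give homomorphisms from $H_d$ and $R_d$ to $\mathcal K\rtimes\mathfrak S_d$:
\[
q\tau_a+1\mapsto\partial_a\circ(x_{a+1}^+-x_a),\qquad
\psi_a1_\bi\mapsto\begin{cases}\partial_a1_\bi&\text{if }i_a=i_{a+1},\\ s_a\circ P_{i_ai_{a+1}}(x_a,x_{a+1})1_\bi&\text{otherwise.}\end{cases}
\]
Here $P_{ij}(u,v)=(v^+-u)(u^+-v)^{\delta_{j,i^+}-1}$. The only property of $P_{ij}$ needed for \eqref{klr1}--\eqref{klr2} is $P_{ij}(u,v)P_{ji}(v,u)=Q_{ij}(u,v)$.

Each algebra is spanned over $\mathcal O$ by products of crossings, one for each $w\in\mathfrak S_d$. The image of such a product is $w$ times a unit of $\mathcal K$, plus terms involving shorter permutations. So both homomorphisms are injective. Under the first,
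\[
q\big(\tau_1(x_2-x_1)-c(x_2)\big)\mapsto s_1\circ(x_2^+-x_1).
\]
Hence the images of the generators are related by \eqref{dict}. So \eqref{dict} defines an isomorphism $H_d\cong R_d$, and the cases $d\leq3$ give the bijection.
\end{proof}

\section{Heisenberg module categories}\label{s:main}

In this section $\tau$ and $\psi$ satisfy (H2) and (KM2) and are related by \eqref{dict}. No inversion relation is assumed until \S\ref{s:HK}.

\subsection{Sideways crossings}
The component $E_iF_l\to F_jE_{l'}$ of $\sigma$ is the mate of the component $E_jE_i\to E_{l'}E_l$ of $\tau$. By Lemma~\ref{l:dict}, $\sigma$ is therefore the direct sum of maps $E_iF_j\to F_jE_i$ for $i\neq j$ and one map $\bigoplus_iE_iF_i\to\bigoplus_iF_iE_i$.

For $S\subseteq I$, let
\[
\sigma_S:\bigoplus_{i\in S}E_iF_i\to\bigoplus_{i\in S}F_iE_i
\]
be the corresponding corner of the latter map, and define $\eta_S'$ and $\eps_S$ similarly. We abbreviate $\{i\}$ to $i$. Say that $V$ has \emph{$S$-index $n$} if $\rho_n(\sigma_S,\eta_S',\eps_S)$ is invertible on $V$.

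\begin{Lemma}\label{l:side}
For $i\neq j$, the map $\sigma:E_iF_j\to F_jE_i$ is invertible if and only if $\hat\psi:E_iF_j\to F_jE_i$ is. On $F_iE_i$, the automorphism $b=q^{-1}(\bar x^+-x)$ satisfies $\sigma_i=b\hat\psi$ and $\eta_i'=b\eta_i$.
\end{Lemma}

\begin{proof}
For $i\neq j$, both maps commute with $x$ and $\bar x$. Clearing denominators in \eqref{dict} and taking mates gives
\[
\hat\psi\,(x^+-\bar x)^{1-\delta_{j,i^+}}=q\,\sigma(\bar x-x).
\]
The factors involving dots are invertible by (C2).

On $E_iE_i$ we have $q\tau+1=\psi(x_2^+-x_1)$. Also $x\hat\psi-\hat\psi x=\eta_i\eps_i$. Taking mates gives
\[
q\sigma_i+\eta_i\eps_i=\bar x^+\hat\psi-\hat\psi x=(\bar x^+-x)\hat\psi+\eta_i\eps_i .
\]
Finally, $\bar x\eta_i=x\eta_i$ gives $b\eta_i=c(x)\eta_i$.
\end{proof}

Thus (H3) and (KM3) impose the same conditions for $i\neq j$. What remains of (H3) is that every object has $I$-index $k$. What remains of (KM3) is that objects of $\R_\lambda$ have $i$-index $\lambda_i$.

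\subsection{Bubbles and indices}
Let $D_S=\bigoplus_{i\in S}[E_iF_i]$ and $C_S=\bigoplus_{i\in S}[F_iE_i]$, with $u$ acting by $x$. Let $N_S=D_S\oplus A[u]$, with the twisted action
\[
u(a,p)=(xa,\ up+\eps a).
\]
Define $\Sigma_S:N_S\to C_S$ and $\Phi:N_S\to A\Lau$ by
\[
\Sigma_S(a,p)=\sigma_Sa+\sum_{r\geq0}x^r\eta_S'p_r,\qquad \Phi(a,p)=p+\eps(u-x)^{-1}a .
\]
Both are maps of $u$-bimodules, the first by \eqref{disp}. Put $L_S=\ker\Sigma_S$. The Fredholm condition \eqref{fred} says exactly that every $\Sigma_i$ is surjective.

\begin{Lemma}\label{l:index}
An object $V$ has $S$-index $n$ if and only if $\Sigma_S$ maps $1_VN_S$ onto $1_VC_S$ and $\Phi$ maps $1_VL_S$ isomorphically onto $gA[u]$, for some monic $g\in\End(V)\Lau$ of degree $-n$.

In that case $g=g_{S,V}$ and its preimage $s_{S,V}\in1_VL_S1_V$ are unique. They commute with all morphisms between objects of $S$-index $n$.
\end{Lemma}

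\begin{proof}
Let $\Omega$ be the quotient of $1_VA\Lau$ by the series of degree $<-n$. The map
\[
(\Sigma_S,\Phi):1_VN_S\to1_VC_S\oplus\Omega
\]
is block triangular. One diagonal block is composition with $\rho_n$. The other is the identity of $u^{\max(0,-n)}1_VA[u]$. So $V$ has $S$-index $n$ if and only if $\Sigma_S$ is onto $1_VC_S$ and $1_VL_S\to\Omega$ is bijective.

The stated condition clearly implies this. Conversely, let $s\in1_VL_S$ map to $u^{-n}1_V\in\Omega$, and put $g=\Phi(s)$. Then $sA[u]$ already maps onto $\Omega$, so $1_VL_S=sA[u]$. Uniqueness follows from the injectivity of $1_VL_S\to\Omega$. So does the equation $fs_{S,W}=s_{S,V}f$ for $f:W\to V$.
\end{proof}

In particular, a non-zero object has at most one $S$-index. The series $g_{S,V}$ play the role of the clockwise bubbles of \cite{BSW1}.

\subsection{The main isomorphism}

\begin{Proposition}\label{p:prod}
Let $S,S'\subseteq I$ be disjoint, and suppose that $\Sigma_S$ and $\Sigma_{S'}$ are surjective. Then $\Sigma_{S\cup S'}$ is surjective. There is an isomorphism of $u$-bimodules $L_S\boxtimes L_{S'}\cong L_{S\cup S'}$ under which $\Phi(l\boxtimes l')=\Phi(l)\Phi(l')$.
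\end{Proposition}

\begin{proof}
We have exact sequences of right projective $u$-bimodules
\[
0\to A[u]\to N_S\to D_S\to0,\qquad 0\to L_S\to N_S\to C_S\to0,
\]
and likewise for $S'$. Let $M\in\{D_S,C_S\}$ and $M'\in\{D_{S'},C_{S'}\}$. On each summand of $M\otimes_AM'$, the map $u\otimes1-1\otimes u$ is a difference of dots of distinct colors. So $M\boxtimes M'=\Tor(M,M')=0$. The six-term sequences of \S\ref{s:bimod} now give isomorphisms
\begin{equation}\label{isos}
M'\xrightarrow{\sim}N_S\boxtimes M'\xleftarrow{\sim}L_S\boxtimes M',\qquad M\xrightarrow{\sim}M\boxtimes N_{S'},
\end{equation}
and show that $\Tor(N_S,M')$, $\Tor(L_S,M')$ and $\Tor(M,N_{S'})$ vanish.

The $u$-bimodule $N_{S\cup S'}$ is the pushout of $N_S\leftarrow A[u]\to N_{S'}$. So the natural maps from $N_S$ and $N_{S'}$ induce
\[
\iota:N_{S\cup S'}\to N_S\boxtimes N_{S'} .
\]
Both sides contain $N_S$. The quotients are $D_{S'}$ and $N_S\boxtimes D_{S'}$, and $\iota$ induces between them the isomorphism from \eqref{isos}. Hence $\iota$ is an isomorphism. We use it to identify the two sides.

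The $C_S$-component of $\Sigma_{S\cup S'}$ and the map
\[
\Sigma_S\boxtimes1:N_S\boxtimes N_{S'}\to C_S\boxtimes N_{S'}=C_S
\]
agree on $N_S$. Their difference factors through a $u$-bimodule map $D_{S'}\to C_S$, which is zero by Lemma~\ref{l:sylv}. In the same way, the $C_{S'}$-component is $1\boxtimes\Sigma_{S'}$.

Since $\Tor(C_S,N_{S'})=0$, the first component is surjective with kernel $L_S\boxtimes N_{S'}$. On this kernel the second component is
\[
1\boxtimes\Sigma_{S'}:L_S\boxtimes N_{S'}\to L_S\boxtimes C_{S'},
\]
followed by the isomorphism $L_S\boxtimes C_{S'}\cong C_{S'}$ from \eqref{isos}. Since $\Tor(L_S,C_{S'})=0$, this is surjective with kernel $L_S\boxtimes L_{S'}$.

Finally, $\Phi$ and $l\boxtimes l'\mapsto\Phi(l)\Phi(l')$ agree on $N_S$ and on $N_{S'}$, so they agree everywhere.
\end{proof}

\begin{Corollary}\label{c:prod}
If every $\Sigma_i$ is surjective, then so is every $\Sigma_S$. Suppose moreover that $\R=\bigoplus_\lambda\R_\lambda$, where objects of $\R_\lambda$ have $i$-index $\lambda_i$ for all $i$. Then $V\in\R_\lambda$ has $I$-index $\sum_i\lambda_i$, and $g_{I,V}=\prod_ig_{i,V}$.
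\end{Corollary}

\begin{proof}
For finite $S$, surjectivity follows from the proposition by induction. Under the second hypothesis, Lemma~\ref{l:index} gives $L_i=s_iA[u]\cong A[u]$ as $u$-bimodules. So for finite $S$, the bimodule $L_S$ is free on the product of the $s_i$, whose image under $\Phi$ is $\prod_{i\in S}g_i$.

Each assertion may be checked after multiplying on the left by $1_V$. By (C1), this reduces to finite $S$.
\end{proof}

\subsection{Bubble slides}
Put $R_{ij}(u,v)=Q_{ij}(u,v)$ for $i\neq j$, and $R_{ii}(u,v)=(u-v)^{-2}$. As a series in $u$, each $R_{ij}$ has degree $-\langle h_i,\alpha_j\rangle$ and leading coefficient in $\kk^\times$.

\begin{Lemma}\label{l:slide}
For $s\in1_VL_i1_V$ and $j\in I$, there is $s'\in1_{E_jV}L_i1_{E_jV}$ with
\[
\Phi(s')=R_{ij}(u,x)\,E_j(\Phi(s)).
\]
\end{Lemma}

\begin{proof}
Write $s=(\xi,p)$, with $\xi:V\to E_iF_iV$ and $p\in\End(V)[u]$. For a natural transformation $\phi:GE_i\to G'E_i$, define the partial trace
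\[
\tr_\xi(\phi)=G'(\eps_V)\circ\phi_{F_iV}\circ G(\xi):GV\to G'V .
\]
In this proof the factor being traced has number $0$. Operators on factors $1,2,\dots$ can be pulled out of the trace on either side. We omit $E_j$ when applying it to elements of $\End(V)$; these commute with dots and crossings.

By Lemma~\ref{l:side} and \eqref{mate}, the condition $s\in L_i$ and the value of $\Phi$ read
\begin{equation}\label{trace}
\tr_\xi(\psi_0)=-p(x_1),\qquad \Phi(s)=p(u)+\tr_\xi\big((u-x_0)^{-1}\big).
\end{equation}
So we seek $s'=(\xi',p^*)$ with $\tr_{\xi'}(\psi)=-p^*(x_2)$ and the stated value of $\Phi$. Let
\[
\xi_1=E_i(\hat\psi_V)\circ\psi_{F_iV}\circ E_j(\xi):E_jV\to E_iF_iE_jV .
\]
By \eqref{mate},
\[
\tr_{\xi_1}\big((u-x)^{-1}\big)=\tr_\xi\big(\psi_0(u-x_1)^{-1}\psi_0\big),\qquad \tr_{\xi_1}(\psi)=\tr_\xi(\psi_0\psi_1\psi_0).
\]

\smallskip\noindent\emph{Case $j\neq i$.} Put $Q(u)=Q_{ij}(u,x_1)$. By \eqref{klr1} and \eqref{taylor},
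\[
\psi_0(u-x_1)^{-1}\psi_0=(u-x_0)^{-1}Q(x_0)=(u-x_0)^{-1}Q(u)-Q[u,x_0].
\]
Let $p^*(u)=Q(u)p(u)+\tr_\xi(Q[u,x_0])$ and $s'=(\xi_1,p^*)$. Then $\Phi(s')=Q(u)\Phi(s)$. By \eqref{klr2} and \eqref{trace},
\begin{align*}
\tr_{\xi_1}(\psi)&=\psi_1\tr_\xi(\psi_0)\psi_1-\tr_\xi(Q[x_2,x_0])\\
&=-p(x_2)Q(x_2)-\tr_\xi(Q[x_2,x_0])=-p^*(x_2).
\end{align*}

\smallskip\noindent\emph{Case $j=i$.} Put $w_a=(u-x_a)^{-1}$. By \eqref{comm} and $\psi^2=0$, we have $\psi_0w_1\psi_0=w_1w_0\psi_0$ and $w_0\psi_0=\psi_0w_1-w_0w_1$. Using \eqref{trace} and the braid relation, we get
\begin{align*}
\tr_{\xi_1}\big((u-x)^{-1}\big)&=-w_1^2\big(\Phi(s)-p(u)+p(x_1)\big),\\
\tr_{\xi_1}(\psi)&=-\psi_1p(x_1)\psi_1=p[x_1,x_2]\psi_1 .
\end{align*}
For $f,f'\in\End(E_iV)$, the trace attached to $E_iF_i(f')\circ E_i(\eta_V)\circ f$ is $\phi\mapsto G'(f')\circ\phi_V\circ G(f)$. So there is $\xi_2:E_iV\to E_iF_iE_iV$ with
\[
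\tr_{\xi_2}(\phi)=\sum_{a,b\geq0}x_1^a\,\phi\,x_1^b\,p_{a+b+1}.
\]
Using \eqref{comm} again,
\[
\tr_{\xi_2}\big((u-x)^{-1}\big)=w_1\,p[x_1,x_1],\qquad \tr_{\xi_2}(\psi)=p[x_1,x_2]\psi_1-p[x_1,x_1,x_2].
\]
Take $\xi'=\xi_2-\xi_1$ and $p^*(u)=p[x_1,x_1,u]$. Then $\tr_{\xi'}(\psi)=-p^*(x_2)$, and \eqref{taylor} gives $\Phi(s')=w_1^2\Phi(s)$.
\end{proof}

\subsection{Heisenberg to Kac-Moody}\label{s:HK}

\begin{Theorem}\label{t:HK}
Suppose that $\tau$ is a Fredholm Heisenberg action of central charge $k$. Let $\R_\lambda$ be the full subcategory of objects having $i$-index $\lambda_i$ for all $i$. Then $\R=\bigoplus_{\lambda\in X}\R_\lambda$, and $\psi$ defines a Kac-Moody action of central charge $k$.
\end{Theorem}

\begin{proof}
Fix $i\in I$ and let $S=I\setminus\{i\}$.

\smallskip\noindent\emph{Step 1: $L_i$ is an invertible fractional ideal.}
By (H3) and Lemma~\ref{l:index}, $\Phi$ identifies $L_I$ with $g_IA[u]\cong A[u]$, where $g_I$ is central. By Corollary~\ref{c:prod} and Proposition~\ref{p:prod},
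\[
L_i\boxtimes L_S\cong L_I\cong L_S\boxtimes L_i,
\]
compatibly with $\Phi$. Hence $\fa=\Phi(L_i)$ and $\fb=g_I^{-1}\Phi(L_S)$ satisfy $\fa\fb=\fb\fa=A[u]$.

Suppose that $l\in L_i$ has $\Phi(l)=0$. Then $l\boxtimes L_S=0$, since $\Phi$ is injective on $L_I$. So $l\boxtimes L_S\boxtimes L_i=0$. As $L_S\boxtimes L_i\cong A[u]$, this forces $l=0$. Thus $\Phi:L_i\to\fa$ is an isomorphism.

\smallskip\noindent\emph{Step 2: decomposition by $i$-index.}
Let $V\in\R$ and $B=\End(V)$. Write $1_V=\sum_rf_rf_r'$ with $f_r\in1_V\fa$ and $f_r'\in\fb1_V$. For $h\in B\Lau$ put
\[
\pi(h)=\sum_rf_r[f_r'h]_{\geq0}.
\]
Since $\fb\fa=A[u]$, this is a right $B$-linear projection onto $1_V\fa1_V$. It kills all series of sufficiently low degree. The degree of $h-\pi(h)$ is less than $\max_r\deg f_r$, so $\pi(u^m)$ is monic for large $m$. Exchanging the two sides gives a left $B$-linear projection. So Lemma~\ref{l:birk} applies to $1_V\fa1_V$.

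Call $V$ \emph{pure of degree $n$} if $1_V\fa1_V=g_V\End(V)[u]$ for a central monic $g_V$ of degree $n$. We have shown that every object is a finite direct sum of pure objects, cut out by central idempotents. Summands of a pure object are pure of the same degree, and a non-zero object has at most one degree.

Let $V$ and $W$ be pure of degrees $n$ and $n'$, and apply this to $V\oplus W$. Its central idempotents satisfy $e_n1_V=1_V$ and $e_{n'}1_W=1_W$. So $\Hom(W,V)=0$ if $n\neq n'$. If $n=n'$ then $V\oplus W$ is pure, which gives $1_V\fa1_W=g_V\Hom(W,V)[u]$. Therefore $1_V\fa=g_VA[u]$, and $V$ has $i$-index $-n$ by Lemma~\ref{l:index}.

So $\R$ is the direct sum of its subcategories of given $i$-index.

\smallskip\noindent\emph{Step 3: weights.}
If $E_iV=F_iV=0$ then $V$ has $i$-index $0$. By (C1), the decompositions for the various $i$ therefore combine to give $\R=\bigoplus_{\lambda\in X}\R_\lambda$. By Corollary~\ref{c:prod}, $\R_\lambda=0$ unless $\sum_i\lambda_i=k$. Lemma~\ref{l:side} gives (KM3), and (KM2) holds by Lemma~\ref{l:dict}.

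It remains to check (KM1). Let $V\in\R_\lambda$, and let $U\in\R_\mu$ be a non-zero summand of $E_jV$. Apply Lemma~\ref{l:slide} to $s_{i,V}$ and cut down to $U$. This gives an element of $\Phi(1_UL_i)$ of degree exactly $-\lambda_i-\langle h_i,\alpha_j\rangle$. All non-zero elements of $\Phi(1_UL_i)$ have degree at least $-\mu_i$. Hence
\[
\mu_i\geq\lambda_i+\langle h_i,\alpha_j\rangle\qquad\text{for all }i.
\]
Both sides sum to $k$ over $i\in I$, so $\mu=\lambda+\alpha_j$. By adjunction, we also have $F_j\R_\lambda\subseteq\R_{\lambda-\alpha_j}$.
\end{proof}

\subsection{Kac-Moody to Heisenberg}

\begin{Theorem}\label{t:KH}
Suppose that $\psi$ and $\R=\bigoplus_\lambda\R_\lambda$ define a Kac-Moody action of central charge $k$. Then $\tau$ is a Fredholm Heisenberg action of central charge $k$. This construction is inverse to that of Theorem~\ref{t:HK}.
\end{Theorem}

\begin{proof}
Lemma~\ref{l:dict} gives (H2). By Lemma~\ref{l:side}, the maps $\sigma:E_iF_j\to F_jE_i$ are invertible for $i\neq j$, and objects of $\R_\lambda$ have $i$-index $\lambda_i$. So every $\Sigma_i$ is surjective by Lemma~\ref{l:index}. By Corollary~\ref{c:prod}, every object has $I$-index $k$, which gives (H3). The last statement holds because a non-zero object has at most one $i$-index.
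\end{proof}

This proves Theorem~\ref{A}. We still owe the extra relation mentioned in \S\ref{s:heis}.

\begin{Proposition}\label{p:t}
In the quantum case, every Fredholm Heisenberg action has an automorphism $\theta$ of $\Id$, with $\theta E=E\theta$ and $\theta F=F\theta$, such that the additional relation of \cite[\S3.2]{BSW1} holds with $t^2=\theta$.
\end{Proposition}

\begin{proof}
Let $\Phi_0(a,p)=p(0)-\eps x^{-1}a$. This is a $u$-bimodule map $N_I\to A[u]/uA[u]=A$. Put $\theta_V=\Phi_0(s_{I,V})$. Choose $y\in N_I$ with $\Sigma_I(y)=x^{-1}\Sigma_I(0,1_V)$. Then $(0,1_V)-uy$ lies in $L_I$ and is mapped to $1_V$ by $\Phi_0$. So the central element $\theta_V$ is invertible.

The proofs of Proposition~\ref{p:prod} and Lemma~\ref{l:slide} apply to $\Phi_0$ as well, with $u=0$ in place of the indeterminate, because $x$ is invertible. So $\theta_V=\prod_i\Phi_0(s_{i,V})$. By Theorem~\ref{t:HK} and comparison of degrees, the element that Lemma~\ref{l:slide} constructs from $s_{i,V}$ is $s_{i,E_jV}$ times the leading coefficient of $R_{ij}$. Now
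\[
\prod_iR_{ij}(u,x)=(q^2u-x)(q^2x-u)(u-x)^{-2}
\]
has leading coefficient $-q^2$, and its value at $u=0$ is also $-q^2$. Hence $\theta E_j=E_j\theta$. Taking mates gives $\theta F_j=F_j\theta$.

Write $s_I=(\xi,p)$. If $k>0$ then $p=0$, and $\xi$ is the last entry of $\rho_k^{-1}$. The additional relation is $\eps x^{-1}\xi=-t^2$, as required.

If $k\leq0$ then $p$ is monic of degree $-k$, and $\Sigma_I(s_I)=0$ becomes
\begin{equation}\label{tt}
\sigma_-x^{-1}\xi+zp(x)\eta=0 .
\end{equation}
For $k=0$ this gives $\eps\sigma_-^{-1}\eta=(\theta-1)/z$, which is the required relation. For $k<0$, let $\delta$ be the last entry of $\rho_k(\sigma_-,\eta,\eps)^{-1}$. Apply $\delta x^{-1}$ to \eqref{tt}, using $x^{-1}\sigma_-=\sigma_-x^{-1}-zx^{-1}\eta\eps$. This gives $\delta x^{-1}\eta=-\theta^{-1}$, which is again the required relation.
\end{proof}

\begin{Remark}
The bijection respects morphisms. Consider a functor $\Theta$ with isomorphisms $\Theta E_i\cong E_i\Theta$ that intertwine the dots and have invertible mates. By \eqref{dict}, it intertwines $\tau$ if and only if it intertwines $\psi$. In that case it preserves indices, and hence weights.
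\end{Remark}

\section{The Fredholm condition}

\subsection{Sufficient conditions}
Let $\J$ be an ideal of $\R$ which is stable under $E$ and $F$, and such that $1+f$ is invertible for every endomorphism $f$ in $\J$. For example, $\J=0$ will do.

\begin{Proposition}\label{p:auto}
A colored Heisenberg action is Fredholm in each of the following cases.
\begin{enumerate}
\item For $i\neq j$ and all $V$, the inverse of $x_2-x_1$ on $E_iE_jV$ is congruent modulo $\J$ to a finite sum $\sum_rx_2^r\circ E_i(f_r)$ with $f_r\in\End(E_jV)$.
\item All morphism spaces are finitely generated $\kk$-modules.
\item Each $\Hom(W,V)$ is a Noetherian right $\End(W)$-module.
\item There are $c_i\in\kk$, with $c_i-c_j\in\kk^\times$ for $i\neq j$, such that $x-c_i$ is nilpotent modulo $\J$ on each $E_iV$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $\sigma_{ij}:E_jF_j\to F_iE_i$ be a component of $\sigma_I$. By (H3), $\Sigma_I$ is surjective, so the identity of $F_iE_iV$ is a finite sum
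\[
\sum_j\sigma_{ij}a_j+\sum_rx^r\eta_i'p_r .
\]
For $j\neq i$, Lemma~\ref{l:dict} gives
\[
(\sigma_{ij})_V=F_iE_i(\eps_V)\circ F_i\big(c(x_2)(x_2-x_1)^{-1}\big)\circ\eta_{E_jF_jV}.
\]
Apply the hypothesis to the object $F_jV$. By naturality of $\eta$, we get $(\sigma_{ij})_V\equiv\sum_rx^r\eta_i'\,\eps_Vf_r$ modulo $\J$. So the image of $\Sigma_i$ contains an endomorphism of $F_iE_iV$ congruent to $1$ modulo $\J$. This endomorphism is invertible, so $\Sigma_i$ is surjective.

(2), (3) Put $W=E_jV$ and $T=x_2-x_1\in\End(E_iW)$. For some $n\geq1$ there is a relation
\[
T^{-n}=\sum_{0\leq r<n}T^{-r}E_i(f_r),\qquad f_r\in\End(W).
\]
In case (2) this holds because $T^{-1}$ is integral over $\kk$. In case (3) it holds because $\End(E_iW)\cong\Hom(W,F_iE_iW)$ is Noetherian over $\End(W)$. Multiplying by $T^{n-1}$ gives the hypothesis of (1).

(4) Modulo $\J$, the element $x_2-x_1$ is a unit of $\kk$ plus a nilpotent element. So its inverse is congruent to a polynomial in $x_1,x_2$, and (1) applies.
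\end{proof}

Case (3) includes the projective objects of any Noetherian Abelian category. Case (4) includes categories that are complete for a filtration, compatible with $E$ and $F$, in which each $x-c_i$ has positive degree.

\subsection{Local rings}

\begin{proof}[Proof of Theorem~\ref{B}]
Polynomials of different colors are comaximal in $\kk[u]$, by Nakayama's lemma. So the Chinese remainder theorem gives a unique decomposition $EV=\bigoplus_iE_iV$, preserved by $x$, in which $x$ is killed on $E_iV$ by a polynomial of color $i$. It is natural in $V$, since one polynomial serves for any two objects.

The isomorphism $\End(F_iV)\cong\Hom(E_iF_iV,V)$ sends $f(\bar x)$ to $\eps f(x)$. So $\bar x$ is killed on $F_iV$ by a polynomial of color $i$, and $F_iV=0$ whenever $E_iFV=0$. This proves (C1).

Evaluate a word on an object, and consider two of its dots, of colors $i$ and $j$. They are killed by polynomials $f$ and $f'$ of these colors. The ring $\kk[u,v]/(f(u),f'(v))$ is zero or local, with residue map $u\mapsto i$, $v\mapsto j$. So $u-v$ is a unit unless $j=i$, and $u^+-v$ is a unit unless $j=i^+$. This proves (C2), and shows that the inverses are polynomials in the dots. Proposition~\ref{p:auto}(1) and Theorem~\ref{A} give the first part.

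For the second part, take $I=\FF$ in the degenerate case and $I=\FF^\times$ in the quantum case. On each $EV$ the dot is integral over $\kk$. By Hensel's lemma, it is killed by a product of polynomials with colors in $\FF$. In the quantum case, consider the summand $U$ of color $0$. The dot is both invertible and nilpotent in $\End(U)\otimes_\kk\FF$, so $U=0$ by Nakayama's lemma. Thus the dot is split.
\end{proof}

\subsection{An action which is not Fredholm}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $I$ be an orbit of $u\mapsto u^+$ on $\kk$, different from $\{0\}$. Fix $i\in I$ and put $j=i^+$. For $r>|k|$, let $\R^{(r)}$ be the category of locally finite-dimensional modules over the generalized cyclotomic quotient attached to $m(u)=(u-i)^r$ and $n(u)=(u-j)^{r+k}$.

We use the following facts from \cite[Theorem 4.11 and \S\S5.3--5.4]{BSW1}. The category $\R^{(r)}$ is Abelian, with a Heisenberg action of central charge $k$ and spectrum $I$. The endomorphism $x-l$ is locally nilpotent on $E_l$ and $F_l$, and these functors are exact and define a Kac-Moody action. There is an object $P_r$ of weight $(r+k)\Lambda_j-r\Lambda_i$ with $\End(P_r)=\kk$, such that $E_lP_r=0$ for $l\neq i$ and $F_lP_r=0$ for $l\neq j$. In particular, $F_iE_iP_r\cong P_r^{\oplus r}$.

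Fix a non-principal ultrafilter on the set of these $r$. An object of $\R$ is a sequence $(V_r)$ with $V_r\in\R^{(r)}$, for which there is a finite $C\subseteq I$ such that $E_lV_r=F_lV_r=0$ for all $r$ and all $l\notin C$. Morphism spaces in $\R$ are the ultraproducts of those in the $\R^{(r)}$. This category is Abelian, with kernels and cokernels computed termwise.

If $l$ and $l'$ are neither equal nor adjacent, then $E_l$ and $F_l$ commute with $E_{l'}$ and $F_{l'}$ up to isomorphism. So $E$ and $F$ preserve the finiteness condition, with $C$ replaced by $C\cup C^+\cup C^-$. Thus $\R$ inherits a Heisenberg action satisfying (C1). Condition (C2) holds termwise by local nilpotence.

Let $V=(P_r)$. Its endomorphism ring is an ultrapower of $\kk$, which is a field, so $V$ is indecomposable. We have $F_iV=0$, while $\Hom(V,F_iE_iV)$ is infinite-dimensional over $\End(V)$. Hence there is no isomorphism
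\[
E_iF_iV\oplus V^{\oplus a}\cong F_iE_iV\oplus V^{\oplus b}
\]
with $a$ and $b$ finite. In a Kac-Moody action, the indecomposable object $V$ would have a weight, and (KM3) would provide such an isomorphism.
\end{proof}

\end{document}
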